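\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Asymptotically optimal matrix recovery from $d+1$ orthonormal bases in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At least $d+1$ orthonormal bases are needed to recover a $d\times d$ matrix from its diagonals in these bases. Mutually unbiased bases minimize the statistical error of this reconstruction, but complete sets of them are known only when $d$ is a prime power. We show that this restriction has asymptotically no cost. For every $d$ we construct $d+1$ orthonormal bases of $\C^d$ whose average mean squared error in quantum state tomography is within a factor $1+O(d^{-2/5})$ of the value for mutually unbiased bases. The norm of the reconstruction map is bounded independently of $d$. If $d+1$ is prime, one can arrange that all singular values of the measurement map on traceless matrices are $1+O(d^{-1/4})$. The proofs rest on the block decomposition used for matrix recovery from orbits of finite affine groups.
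\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small matrix recovery; quantum state tomography; mutually unbiased bases; frame bounds; finite affine group}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C15; 81P18; 15A18; 94A12}

\section{Introduction}

The problem of determining a quantum state from measurements in as few bases as possible was studied by Ivanovi\'c \cite{Iv}, and Wootters and Fields \cite{WF} asked which choice of bases does this most accurately. Their answer for prime power dimensions initiated an extensive literature on mutually unbiased bases, surveyed in \cite{MW}.

The underlying linear problem is an instance of \textit{matrix recovery}. Given orthonormal bases of $\C^d$, we want to reconstruct $X\in\C^{d\times d}$ from the numbers $\langle Xb,b\rangle$, where $b$ runs through all basis vectors. Within each basis these numbers add up to $\tr(X)$. Thus $m$ bases supply at most $m(d-1)+1$ independent numbers, and recovery requires $m\ge d+1$. In applications the numbers are probabilities estimated from samples, so one also needs to know how strongly the reconstruction amplifies errors.

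For $m=d+1$ there is a universal lower bound on the mean squared error. It is attained precisely when the bases are \textit{mutually unbiased}, i.e., when $|\langle b,b'\rangle|^2=1/d$ for vectors from different bases; see \cite{RS}. Such systems exist if $d$ is a prime power \cite{WF}. None is known in any other dimension, and a computer-assisted proof that $\C^6$ contains at most three mutually unbiased bases has been announced in \cite{OAI}. This leaves the question of how accurately $d+1$ bases can determine a state in a general dimension.

Two relaxations have been investigated. The first allows more bases. Roy and Scott \cite{RS} reach the optimal error with $d+2$ suitably weighted bases when $d+1$ is a prime power, and McConnell and Gross \cite{MG} do so with $O(d)$ bases for all $d$. The second asks only for upper bounds on the individual scalar products \cite{KRSW,SW}. Bounds of that kind do not control the reconstruction. Even when they are asymptotically optimal, they do not imply that $X$ can be recovered at all (Remark \ref{rem:entrywise}).

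\subsection*{Overview of the paper}

We determine the optimal error for exactly $d+1$ bases asymptotically, with no arithmetic restriction on $d$. Theorem \ref{thm:main} and Corollary \ref{cor:main} show that the lower bound is attained up to a factor $1+O(d^{-2/5})$. The same bases satisfy
\[
 \sum_b|\langle Xb,b\rangle|^2\ge c\,\|X\|^2\qquad(X\in\C^{d\times d})
\]
with an absolute constant $c>0$. We know of no earlier construction of $d+1$ bases in all dimensions that has either property, or whose error is within a constant factor of the lower bound. For $d=p-1$ with $p$ prime, Theorem \ref{thm:base} gives the stronger conclusion that the measurement map on traceless matrices is asymptotically an isometry.

The method comes from the work of Bartusel, F\"uhr and Oussa \cite{BFO} on the affine group $\Z_p\rtimes\Z_p^*$. They index a matrix by the difference and the quotient of its two indices, and a Fourier transform then splits the measurement map into a block for the diagonal and blocks for the remaining entries. Their generating vector is obtained by changing one entry of a constant vector. Li \cite{Li} computed the conditioning of these blocks for several real generating vectors. Zhu and Wang \cite{ZW} changed one entry of a cubic chirp to obtain asymptotically optimal Heisenberg orbits in prime power dimensions $q$ of characteristic at least $5$. The size $q^{-1/4}$ of their perturbation reappears below. The orbits in these three papers are not required to be unions of orthonormal bases.

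Two further steps are needed for our problem. In Section \ref{sect:base} we carry out the one-entry modification without destroying orthonormality. In Section \ref{sect:general} we adjoin $g$ dimensions at the cost of exactly $g$ bases, in such a way that the measurement map is block triangular up to a small error. Since $g$ may be as large as $p^{3/5}$, this bridges the gaps between primes.

\section{Matrix recovery for systems of orthonormal bases}

Scalar products are linear in the first argument. We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{\op}$ for the operator norm, and $\mathbf 1$ for the vector with all entries equal to one. The letter $C$ denotes absolute constants that may change from line to line.

\begin{definition}
Let $d\ge2$, and let $\cB=(\cB_0,\dots,\cB_d)$ be a system of $d+1$ orthonormal bases of $\C^d$. Its \textbf{measurement map} is
\[
 V_\cB:\C^{d\times d}\to\C^{d(d+1)},\qquad
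 V_\cB X=(\langle Xb,b\rangle)_{0\le j\le d,\ b\in\cB_j}.
\]
Let $\lambda_1\ge\dots\ge\lambda_{d^2-1}$ be the squared singular values of the restriction of $V_\cB$ to the traceless matrices. We call them the \textbf{eigenvalues of $\cB$}. The \textbf{lower bound} and the \textbf{error factor} of $\cB$ are
\[
 \lambda(\cB)=\lambda_{d^2-1},\qquad
 \cE(\cB)=\frac1{d^2-1}\sum_{l=1}^{d^2-1}\frac1{\lambda_l}\in(0,\infty].
\]
\end{definition}

The map $V_\cB$ sends the traceless matrices into the space $\mathcal Z$ of vectors whose entries sum to zero over each basis. Both spaces have dimension $d^2-1$. Since $V_\cB I\perp\mathcal Z$, we have
\begin{equation}\label{eqn:trace}
 \|V_\cB(Y+\mu I)\|^2=\|V_\cB Y\|^2+d(d+1)|\mu|^2\qquad(\tr(Y)=0,\ \mu\in\C).
\end{equation}
In particular, $V_\cB$ is injective iff $\lambda(\cB)>0$. The next proposition explains the role of the error factor. It is known, compare \cite{WF,RS}, and we include the short proof.

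\begin{proposition}\label{prop:basic}
Let $\cB$ be a system of $d+1$ orthonormal bases of $\C^d$.
\begin{enumerate}
\item[(a)] The eigenvalues of $\cB$ have mean $1$. Hence $\lambda(\cB)\le1\le\cE(\cB)$. Equality holds in either inequality iff the bases are mutually unbiased.
\item[(b)] Assume $\lambda(\cB)>0$. Let $\rho$ be a density matrix and $W$ a Haar distributed unitary. Measure the state $W\rho W^*$ independently $N$ times in each basis, and let $\widehat\rho$ be the unique matrix for which $V_\cB\widehat\rho$ is the vector of relative frequencies. Then
\[
 \mathbb E\,\|\widehat\rho-W\rho W^*\|^2=\cE(\cB)\,\frac{d-\tr(\rho^2)}N .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On traceless matrices, $V_\cB^*V_\cB=\sum_jP_j$, where $P_j$ is the orthogonal projection onto the span of the matrices $bb^*-I/d$, $b\in\cB_j$. Each $P_j$ has rank $d-1$, so the eigenvalues have mean $1$. Equality in (a) means that $\sum_jP_j$ is the identity, i.e., that the ranges of the $P_j$ are pairwise orthogonal. Since $\langle bb^*-I/d,b'b'^*-I/d\rangle=|\langle b,b'\rangle|^2-1/d$, part (a) follows.

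For (b), let $\nu_j$ be the probability vector of the $j$th measurement, and $e_j\in\mathbf 1^\perp$ the deviation of the frequencies from $\nu_j$. Given $W$, the $e_j$ are independent and centered, with mean squared norm $(1-\|\nu_j\|^2)/N$. The average of $\|\nu_j\|^2$ over $W$ is $(1+\tr(\rho^2))/(d+1)$. The averaged covariance of $e_j$ commutes with all permutations, so it is scalar on $\mathbf 1^\perp$. Thus $(e_j)_j$ has covariance
\[
 \frac{d-\tr(\rho^2)}{(d^2-1)N}\,\mathrm{id}_{\mathcal Z},
\]
and applying the inverse of $V_\cB$ gives the formula.
\end{proof}

The following standard observation will take care of finitely many small dimensions.

\begin{lemma}\label{lem:small}
For every $d\ge2$ there is a system $\cB$ with $\lambda(\cB)>0$.
\end{lemma}

\begin{proof}
Let $\varphi:\Z_d\to\C$ be unimodular. Take the standard basis and, for each $s\in\Z_d$, the basis of vectors $x\mapsto d^{-1/2}e^{2\pi ikx/d}\varphi(x-s)$, $k\in\Z_d$. If $V_\cB X=0$, then $X$ has zero diagonal, and Fourier inversion in $k$ gives
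\[
 \sum_xX(x,x+a)\,\overline{\varphi(x-s)}\,\varphi(x-s+a)=0\qquad(a,s\in\Z_d).
\]
For $a\ne0$, each Fourier coefficient of $\overline\varphi\,\varphi(\cdot+a)$ is a nonzero Laurent polynomial in the entries of $\varphi$. So for almost every $\varphi$ none of these coefficients vanishes, and then $X=0$.
\end{proof}

\begin{remark}\label{rem:entrywise}
Let $p>2$ be prime and $d=p-1$. For each $k\in\Z_p$, the vectors $x\mapsto d^{-1/2}e^{2\pi ikx/p}\chi(x)$, with $\chi$ a character of $\Z_p^*$, form an orthonormal basis; compare \cite{KRSW,RS}. By the evaluation of Gauss sums, these $d+1$ bases satisfy $|\langle b,b'\rangle|^2\le(1+1/d)/d$ for $b\neq b'$. Nevertheless $\lambda(\cB)=0$, because all entries of all vectors have the same modulus, so that $V_\cB$ annihilates every traceless diagonal matrix.
\end{remark}

\section{Setup: Translation orbits and multiplicative characters}

Let $p>2$ be prime, $n=p-1$, and $g\ge0$. Let $\cH=\C^{\Z_p^*}$, with standard basis $(\delta_x)_{x\in\Z_p^*}$, and let $f_1,\dots,f_g$ be the standard basis of $\C^g$. We work in $\cH\oplus\C^g$. Let $\Pi_x$ be the orthogonal projection onto $\C\delta_x$ for $x\ne0$, and $\Pi_0$ the one onto $\C^g$. Put
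\[
 D_k=\sum_{x\in\Z_p}e^{2\pi ikx/p}\,\Pi_x\qquad(k\in\Z_p).
\]
On $\cH$, this is the action of the translation subgroup of the affine group in the Fourier domain. For an operator $X$, a vector $v$ and $a\in\Z_p$, define
\[
 m_a(v)=\sqrt p\,\sum_{x\in\Z_p}\langle X\Pi_{x+a}v,\Pi_xv\rangle ,
\]
suppressing the dependence on $X$. Then $\langle XD_kv,D_kv\rangle=p^{-1/2}\sum_ae^{2\pi ika/p}m_a(v)$, and therefore
\begin{equation}\label{eqn:plancherel}
 \sum_{k\in\Z_p}|\langle XD_kv,D_kv\rangle|^2=\sum_{a\in\Z_p}|m_a(v)|^2 .
\end{equation}
Let $X_a$ be the vector with entries $X_a(x)=\langle X\delta_{x+a},\delta_x\rangle$, $x\in\Z_p^*\setminus\{-a\}$. For $h\in\cH$ and $f\in\C^g$, the definition gives
\begin{align}
 m_a(h)&=\sqrt p\,\sum_xX_a(x)\,\overline{h(x)}\,h(x+a),\label{eqn:mh}\\
 m_0(h+f)&=m_0(h)+\sqrt p\,\langle Xf,f\rangle,\label{eqn:m0}\\
 m_a(h+f)&=m_a(h)+\sqrt p\,\Big(\overline{h(-a)}\,\langle Xf,\delta_{-a}\rangle+h(a)\,\langle X\delta_a,f\rangle\Big)
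 \quad(a\ne0).\label{eqn:ma}
\end{align}
For matrices $P,Q\in\C^{\Z_p^*\times\Z_p^*}$ we introduce the blocks
\[
 B_a^\pm[P,Q](y,x)=\sqrt p\;\overline{P(x,y)}\,Q(x+a,\pm y)
 \qquad(y\in\Z_p^*,\ x\in\Z_p^*\setminus\{-a\}).
\]
They take the place of the two blocks in \cite[Theorem 6.5]{BFO}. By (\ref{eqn:mh}), the values of $m_a$ on the columns of $P$ are the entries of $B_a^+[P,P]X_a$.

Next we fix a convenient matrix of multiplicative characters. Choose an isomorphism $\ell:\Z_p^*\to\Z_n$, and put
\[
 \chi(x,y)=e^{2\pi i\ell(x)\ell(y)/n},\qquad
 \psi(y)=e^{\pi i\ell(y)^2/n},\qquad
 \eta(x)=\chi(x,-1).
\]
The function $\psi$ is well defined because $n$ is even, and $\eta$ is the quadratic character. The following is the familiar unitary of order three from \cite{Za}.

\begin{lemma}\label{lem:G}
There is $\zeta\in\C$ with $|\zeta|=1$ such that the unitary matrix
\[
 G(x,y)=\zeta\,n^{-1/2}\chi(x,y)\,\psi(y)
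\]
satisfies $G^3=I$.
\end{lemma}

\begin{proof}
Unitarity is the orthogonality of characters. Let $\tau=n^{-1/2}\sum_z\psi(z)$. From $\psi(xy)=\psi(x)\psi(y)\chi(x,y)$ we get
\[
 G^2(x,y)=\frac{\zeta^2}n\,\psi(y)\overline{\psi(xy)}\sum_z\psi(xyz)
 =\frac{\zeta^2\tau}{\sqrt n}\,\overline{\psi(x)\chi(x,y)}
 =\zeta^3\tau\,G^*(x,y).
\]
Hence $|\tau|=1$, and we choose $\zeta$ with $\zeta^3\tau=1$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $P,Q\in\{I,G,G^*\}$ and $a\in\Z_p$.
\begin{enumerate}
\item[(a)] If $a\ne0$, then $\sqrt{n/p}\,B_a^+[G,G]$ is an isometry.
\item[(b)] We have $\|B_a^\pm[P,Q]\|_{\op}\le2$ if $P\ne Q$, and also if $P=Q\ne I$ and $a\ne0$.
\item[(c)] If $P\ne I$, all entries of $B_0^+[P,P]$ equal $\sqrt p/n$, and all entries of $B_0^-[P,P]$ have modulus $\sqrt p/n$.
\item[(d)] We have $B_0^+[I,I]=\sqrt p\,I$ and $B_0^-[I,I]=0$. If $a\ne0$, then $B_a^+[I,I]=0$ and $\|B_a^-[I,I]\|_{\op}\le\sqrt p$.
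\end{enumerate}
\end{lemma}

\begin{proof}
Parts (c) and (d) are read off from the definition. If exactly one of $P,Q$ is $I$, then each row and column of $B_a^\pm[P,Q]$ has at most one nonzero entry, of modulus $\sqrt{p/n}\le2$.

Now let $P,Q\in\{G,G^*\}$. Up to unimodular factors depending only on $x$ or only on $y$, the entries $G(x,\pm y)$ and $G^*(x,\pm y)$ equal $n^{-1/2}\chi(x,y)$ and $n^{-1/2}\chi(x^{-1},y)$, respectively. Up to factors of the same kind, $B_a^\pm[P,Q](y,x)$ therefore equals $\sqrt{p/n}\cdot n^{-1/2}\chi(R(x),y)$, where $R(x)$ or its inverse is
\[
 \frac{x+a}x\quad\text{if }P=Q,\qquad\qquad x(x+a)\quad\text{if }P\ne Q.
\]
The vectors $n^{-1/2}\chi(r,\cdot)$, $r\in\Z_p^*$, are orthonormal. The first map is injective for $a\ne0$, and the second is at most two-to-one for every $a$. This proves (a) and, since $\sqrt{2p/n}\le2$, also (b).
\end{proof}

\section{Matrix recovery in dimension $p-1$}\label{sect:base}

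Applying the $D_k$ to the columns of $G$ gives the bases of Remark \ref{rem:entrywise}, up to phases. By Lemma \ref{lem:blocks}(a) they recover the off-diagonal entries almost isometrically. To make the diagonal visible, we enlarge one entry in each column. A small multiple of $G^*$ then restores unitarity. Put $\varepsilon=p^{-1/4}$ and
\[
 U=\alpha I+\beta G+\gamma G^*,\qquad
 (\alpha,\beta,\gamma)=\frac{\big(\varepsilon(1+\varepsilon),\ 1+\varepsilon,\ -\varepsilon\big)}{1+\varepsilon+\varepsilon^2}.
\]
Note that
\begin{equation}\label{eqn:coeff}
 1-\varepsilon^2\le\beta\le1,\qquad|\alpha|,|\gamma|\le\varepsilon,\qquad\alpha^2\sqrt p=\beta^2 .
\end{equation}
We denote the columns of $G$ by $h_y$ and those of $U$ by $u_y$, and abbreviate $B_a^\pm=B_a^\pm[U,U]$.

\begin{lemma}\label{lem:U}
The matrix $U$ is unitary. Moreover:
\begin{enumerate}
\item[(a)] For $a\ne0$, we have $\|B_a^+-B_a^+[G,G]\|_{\op}\le C\varepsilon$ and $\|B_a^-\|_{\op}\le C$.
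\item[(b)] For $z\perp\mathbf 1$, we have $\|B_0^+z-z\|\le C\varepsilon\|z\|$.
\item[(c)] If $a\ne0$, or if $a=0$ and $X_0\perp\mathbf 1$, then
\[
 (1-C\varepsilon)\|X_a\|^2\le\sum_{y\in\Z_p^*}|m_a(u_y)|^2\le(1+C\varepsilon)\|X_a\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha+\beta+\gamma=1$ and $\alpha\beta+\beta\gamma+\gamma\alpha=0$. By Lemma \ref{lem:G}, the eigenvalues of the normal matrix $U$ have the form $\alpha+\beta\omega+\gamma\overline\omega$ with $\omega^3=1$. Their squared modulus is
\[
 \alpha^2+\beta^2+\gamma^2+(\alpha\beta+\beta\gamma+\gamma\alpha)(\omega+\overline\omega)=1,
\]
so $U$ is unitary.

Expand $B_a^\pm$ into nine terms, indexed by $P,Q\in\{I,G,G^*\}$. By (\ref{eqn:coeff}) and Lemma \ref{lem:blocks}(b), the six terms with $P\ne Q$ have operator norm at most $2\varepsilon$ each. Thus
\begin{equation}\label{eqn:expand}
 \big\|B_a^\pm-\alpha^2B_a^\pm[I,I]-\beta^2B_a^\pm[G,G]-\gamma^2B_a^\pm[G^*,G^*]\big\|_{\op}\le12\varepsilon
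\end{equation}
for all $a$. Part (a) now follows from Lemma \ref{lem:blocks}(b),(d) and (\ref{eqn:coeff}). For (b), note that $B_0^+[G,G]$ and $B_0^+[G^*,G^*]$ annihilate $z$, while $\alpha^2B_0^+[I,I]=\beta^2I$. The sum in (c) is $\|B_a^+X_a\|^2$, so (c) follows from (a), (b) and Lemma \ref{lem:blocks}(a).
\end{proof}

\begin{theorem}\label{thm:base}
Let $p$ be a sufficiently large prime. Let $\cB'$ be the system of the $p$ orthonormal bases $(D_ku_y)_{y\in\Z_p^*}$, $k\in\Z_p$, of $\cH\cong\C^{p-1}$. Then all eigenvalues $\lambda'_l$ of $\cB'$ satisfy $|\lambda'_l-1|\le Cp^{-1/4}$, and $\cE(\cB')\le1+Cp^{-1/2}$.
\end{theorem}

\begin{proof}
Take $g=0$. A traceless $X$ satisfies $X_0\perp\mathbf 1$ and $\|X\|^2=\sum_a\|X_a\|^2$. So the first claim follows from (\ref{eqn:plancherel}) by summing Lemma \ref{lem:U}(c) over $a$. For the second, average the identity $1/t=2-t+(1-t)^2/t$ over $t=\lambda'_l$, and use Proposition \ref{prop:basic}(a).
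\end{proof}

\section{Matrix recovery in arbitrary dimension}\label{sect:general}

Until Theorem \ref{thm:main}, we assume that $p$ is a sufficiently large prime and that
\begin{equation}\label{eqn:pg}
 p\equiv1\pmod4,\qquad5\le g\le p^{3/5},\qquad d=n+g .
\end{equation}
We identify $1,\dots,g$ with their residues in $\Z_p^*$. The residues $\pm1,\dots,\pm g$ are then distinct.

We will construct $p+g=d+1$ bases of $\cH\oplus\C^g$. The first $p$ of them arise from $\cB'$ by mixing each new vector $f_j$ with $u_j$ and $u_{-j}$. They measure the entries of $X$ that link $\cH$ and $\C^g$, but they lose the measurements along the orbit of $u_j$. That orbit is close to an orthonormal system, so a single additional basis can replace it. The spare vectors in these $g$ additional bases measure the off-diagonal entries on $\C^g$. The next lemma distributes those entries among the bases.

A \textit{matching} is a set of disjoint two-element subsets of $\{1,\dots,g\}$. For even $g$, the pairs $\{1,2\},\{3,4\},\dots,\{g-1,g\}$ are called \textit{holes}, and $H(j)$ is the hole containing $j$.

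\begin{lemma}\label{lem:match}
There are matchings $M_1,\dots,M_g$ with the following properties.
\begin{enumerate}
\item[(a)] If $g$ is odd, then $M_j$ covers exactly the points different from $j$, and every pair belongs to exactly one $M_j$.
\item[(b)] If $g$ is even, then $M_j$ covers exactly the points outside $H(j)$, and every pair that is not a hole belongs to exactly one $M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $g$, let $M_j$ consist of the pairs $\{s,t\}$ with $s+t\equiv2j\pmod g$.

For even $g\ge6$ there is a symmetric Latin square $L$ on $\{1,\dots,g\}$ with $L(H\times H)=H$ for every hole $H$. This is the existence theorem for commutative quasigroups with holes \cite[Section 1.5]{LR}. In row $s$, the two symbols from $H(s)$ occur in the two columns from $H(s)$. Hence $L(s,t)\in H(s)$ iff $t\in H(s)$. Let $M_j$ consist of the pairs $\{s,t\}$ with $H(s)\ne H(t)$ and $L(s,t)=j$. Then $s$ lies in exactly one pair of $M_j$ if $j\notin H(s)$, and in none otherwise.
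\end{proof}

Given $\kappa_1,\dots,\kappa_g\in\Z_p$, define $k(j,s)=k(j,t)=\kappa_j+\min(s,t)\in\Z_p$ for $\{s,t\}\in M_j$. Different pairs in $M_j$ receive different values.

\begin{lemma}\label{lem:shifts}
One can choose $\kappa_1,\dots,\kappa_g$ such that, for all $s\in\{1,\dots,g\}$ and $z\in\cH$,
\[
 \sum_{j:\ M_j\text{ covers }s}|\langle z,D_{k(j,s)}h_j\rangle|^2\le5\|z\|^2 .
\]
\end{lemma}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr} in the following form. If $Y_j$ are independent random $n\times n$ matrices with $0\le Y_j\le I$ and $\|\sum_j\mathbb EY_j\|_{\op}\le\mu\le t$, then $\|\sum_jY_j\|_{\op}\ge t$ has probability at most $n(e\mu/t)^t$.

Choose the $\kappa_j$ independently and uniformly. For fixed $s$, let $Y_j$ be the projection onto $D_{k(j,s)}h_j$. These are independent, and $\mathbb EY_j=I/n$ since $|h_j(x)|^2=1/n$ for all $x$. Take $\mu=g/n$ and $t=5$, and sum over $s$. The probability of failure is at most $gn(g/n)^5\le p^{18/5}n^{-4}$, which tends to zero.
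\end{proof}

We fix such a choice and define the bases.

\begin{definition}\label{defn:system}
The system $\cB$ consists of the bases $\mathcal R_k$, $k\in\Z_p$, and $\mathcal C_j$, $1\le j\le g$, given as follows.
\begin{enumerate}
\item[(a)] Let $\sigma_j=i\,\psi(j)/\psi(-j)$, so that
\begin{equation}\label{eqn:sigma}
 \sigma_jh_{-j}=i\,\eta\,h_j .
\end{equation}
With the orthogonal matrix
\[
 T=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},
\]
put
\[
 v_{j,r}=T_{r1}u_j+T_{r2}\,\sigma_ju_{-j}+T_{r3}f_j\qquad(1\le j\le g,\ 1\le r\le3).
\]
The orthonormal basis $\mathcal R_0$ consists of all $v_{j,r}$ and all $u_y$ with $y\notin\{\pm1,\dots,\pm g\}$. Let $\mathcal R_k=D_k\mathcal R_0$.

\item[(b)] If $g$ is odd, let $f_j'=f_j$. If $g$ is even, put, for each hole $\{s,t\}$ with $s<t$,
\[
 f_s'=\frac{f_s-f_t}{\sqrt2},\quad f_s''=\frac{f_s+f_t}{\sqrt2},\quad
 f_t'=\frac{f_s-if_t}{\sqrt2},\quad f_t''=\frac{f_s+if_t}{\sqrt2}.
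\]
Let $w_j=\sqrt{n/p}\,h_j+p^{-1/2}f_j'$. Since $\|\Pi_xw_j\|^2=1/p$ for all $x\in\Z_p$, the vectors $D_kw_j$, $k\in\Z_p$, form an orthonormal basis of $\cH\oplus\C f_j'$. Complete it to an orthonormal basis of the whole space by the $f_s$ with $s$ covered by $M_j$ and, for even $g$, by $f_j''$. Then, for each $\{s,t\}\in M_j$ with $s<t$, replace the three vectors $D_{k(j,s)}w_j$, $f_s$, $f_t$ by
\begin{equation}\label{eqn:z}
 z_r=\frac1{\sqrt3}\big(D_{k(j,s)}w_j+\omega^rf_s+\omega^{2r}f_t\big),\qquad 1\le r\le3,
\end{equation}
where $\omega=e^{2\pi i/3}$. The resulting orthonormal basis is $\mathcal C_j$.
\end{enumerate}
\end{definition}

The main estimate concerns operators whose compression to $\cH$ is traceless.

\begin{proposition}\label{prop:stable}
If $X_0\perp\mathbf 1$, then
\[
 \|X\|^2+p\sum_{j=1}^g|\langle Xf_j,f_j\rangle|^2\le C\,\|V_\cB X\|^2 .
\]
\end{proposition}

\begin{proof}
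Put $\theta=p^{-1/5}$, so that $\varepsilon\le\theta$ and $g/p\le\theta^2$. Call a family of numbers \textit{controlled} if its Euclidean norm, taken over all of its indices, is at most $C(\|V_\cB X\|+\theta\|X\|)$. We show in four steps that the numbers $\sqrt p\,\langle Xf_j,f_j\rangle$ and all entries of $X$ are controlled. For large $p$ the term $C\theta\|X\|$ can then be absorbed, which gives the claim.

By (\ref{eqn:plancherel}), the family $m_a(v)$, with $a\in\Z_p$ and $v\in\mathcal R_0$, is controlled. To expand it, put
\[
 e_a(j)=\sigma_j(B_a^-X_a)(j)+\overline{\sigma_j}\,(B_a^-X_a)(-j).
\]
Equations (\ref{eqn:mh}) and (\ref{eqn:m0}) give
\begin{equation}\label{eqn:v0}
\begin{split}
 m_0(v_{j,r})={}&T_{r1}^2m_0(u_j)+T_{r2}^2m_0(u_{-j})+T_{r1}T_{r2}\,e_0(j)\\
 &+T_{r3}^2\sqrt p\,\langle Xf_j,f_j\rangle .
\end{split}
\end{equation}
For $a\ne0$, equations (\ref{eqn:mh}) and (\ref{eqn:ma}) give
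\begin{equation}\label{eqn:va}
\begin{split}
 m_a(v_{j,r})={}&T_{r1}^2m_a(u_j)+T_{r2}^2m_a(u_{-j})+T_{r1}T_{r2}\,e_a(j)\\
 &+T_{r3}\big(T_{r1}\xi_{a,j}+T_{r2}\xi'_{a,j}\big),
\end{split}
\end{equation}
where
\[
 \begin{pmatrix}\xi_{a,j}\\ \xi'_{a,j}\end{pmatrix}
 =K_{a,j}\begin{pmatrix}\langle Xf_j,\delta_{-a}\rangle\\ \langle X\delta_a,f_j\rangle\end{pmatrix},
 \qquad
 K_{a,j}=\sqrt p\begin{pmatrix}\overline{u_j(-a)}&u_j(a)\\[2pt]
 \overline{\sigma_ju_{-j}(-a)}&\sigma_ju_{-j}(a)\end{pmatrix}.
\]

\textit{Step 1: The diagonal.}
We insert (\ref{eqn:expand}) into the definition of $e_0(j)$. The term $B_0^-[I,I]$ vanishes. By (\ref{eqn:sigma}), the term $B_0^-[G,G]$ contributes
\[
 2\beta^2\sqrt p\,\sum_xX_0(x)\operatorname{Re}\big(\overline{h_j(x)}\,\sigma_jh_{-j}(x)\big)=0 .
\]
By Lemma \ref{lem:blocks}(c), the term $B_0^-[G^*,G^*]$ contributes at most
\[
 2\gamma^2\sqrt{p/n}\,\|X_0\|\le2n^{-1/2}\|X_0\|
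\]
for each $j$. Including the remainder in (\ref{eqn:expand}), we obtain
\[
 \|e_0\|\le C\big(\varepsilon+\sqrt{g/n}\big)\|X_0\|\le C\theta\|X\|.
\]
The matrix with entries $T_{rs}^2$ has eigenvalues $1,-1/3,-1/3$, so it is invertible. Thus (\ref{eqn:v0}) shows that the families $m_0(u_{\pm j})$ and $\sqrt p\,\langle Xf_j,f_j\rangle$ are controlled. The other $u_y$ belong to $\mathcal R_0$, so the whole family $(m_0(u_y))_y$ is controlled. By Lemma \ref{lem:U}(c), so is $X_0$.

\textit{Step 2: The off-diagonal entries on $\cH$.}
Each number $\langle XD_kw_j,D_kw_j\rangle$ is either an entry of $V_\cB X$ or, in the notation of (\ref{eqn:z}), equal to
\[
 \sum_{r=1}^3\langle Xz_r,z_r\rangle-\langle Xf_s,f_s\rangle-\langle Xf_t,f_t\rangle .
\]
As $j$ and $k$ vary, each entry of $V_\cB X$ is used at most once, and each $\langle Xf_s,f_s\rangle$ at most $g\le p$ times. By Step 1 these numbers are controlled, and by (\ref{eqn:plancherel}) so is $(m_a(w_j))_{a,j}$.

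In the rest of the proof, $a$ ranges over $\Z_p^*$. Equation (\ref{eqn:ma}) yields
\[
 \sum_{a,j}\Big|m_a(w_j)-\frac np\,m_a(h_j)\Big|^2
 \le\frac2p\sum_j\big(\|Xf_j'\|^2+\|X^*f_j'\|^2\big)\le\frac{4g}p\|X\|^2,
\]
and Lemma \ref{lem:U}(a) yields
\[
 \sum_{a,j}|m_a(h_j)-m_a(u_j)|^2\le C\varepsilon^2\|X\|^2 .
\]
Hence $(m_a(u_j))_{a,j}$ is controlled. Summing (\ref{eqn:va}) over $r$ gives
\[
 \sum_rm_a(v_{j,r})=m_a(u_j)+m_a(u_{-j}),
\]
so $(m_a(u_{-j}))_{a,j}$ is controlled too. The other $u_y$ belong to $\mathcal R_0$. Thus the family $(m_a(u_y))_{a,y}$ is controlled, and by Lemma \ref{lem:U}(c) so is $(X_a)_{a\ne0}$.

\textit{Step 3: The entries linking $\cH$ and $\C^g$.}
By Step 2 and Lemma \ref{lem:U}(a), the family $(e_a(j))_{a,j}$ is controlled. Therefore the last term in (\ref{eqn:va}) is controlled. Since $|T_{r3}|\ge1/3$ and the first two columns of $T$ are orthonormal, the families $\xi_{a,j}$ and $\xi'_{a,j}$ are controlled.

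It remains to check that $\|K_{a,j}^{-1}\|_{\op}\le C$. The definition of $U$ gives
\[
 \sqrt p\,u_y(x)=\sqrt n\,h_y(x)+O(\varepsilon)\quad(x\ne y),\qquad
 \sqrt p\,u_y(y)=p^{1/4}+O(1).
\]
If $a\ne\pm j$, the entries of $K_{a,j}$ are bounded, and (\ref{eqn:sigma}) implies
\[
 \det K_{a,j}=i\,n\,\overline{h_j(-a)}\,h_j(a)\big(\eta(a)+\eta(-a)\big)+O(\varepsilon).
\]
Because $p\equiv1\pmod4$, we have $\eta(-a)=\eta(a)$, so the determinant has modulus $2+O(\varepsilon)$. If $a=-j$, the two diagonal entries of $K_{a,j}$ have modulus $p^{1/4}+O(1)$ and the other two are bounded. If $a=j$, the same holds with the diagonal and antidiagonal interchanged. In all cases the inverse is bounded. Hence the families $\langle Xf_j,\delta_x\rangle$ and $\langle X\delta_x,f_j\rangle$ are controlled.

\textit{Step 4: The off-diagonal entries on $\C^g$.}
Let $(j,s)$ range over all pairs such that $M_j$ covers $s$. Lemma \ref{lem:shifts} gives
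\[
 \sum_{j,s}|\langle Xf_s,D_{k(j,s)}w_j\rangle|^2
 \le10\sum_{s=1}^g\sum_{x\in\Z_p^*}|\langle Xf_s,\delta_x\rangle|^2+\frac{2g}p\|X\|^2 .
\]
By Step 3, the family $\langle Xf_s,D_{k(j,s)}w_j\rangle$ is controlled. The same estimate for $X^*$ shows that $\langle XD_{k(j,s)}w_j,f_s\rangle$ is controlled. For the vectors in (\ref{eqn:z}), with $w=D_{k(j,s)}w_j=D_{k(j,t)}w_j$, we have
\begin{align*}
 \sum_r\omega^{-r}\langle Xz_r,z_r\rangle&=\langle Xf_t,f_s\rangle+\langle Xf_s,w\rangle+\langle Xw,f_t\rangle,\\
 \sum_r\omega^{r}\langle Xz_r,z_r\rangle&=\langle Xf_s,f_t\rangle+\langle Xw,f_s\rangle+\langle Xf_t,w\rangle .
\end{align*}
So the entries $\langle Xf_s,f_t\rangle$ with $\{s,t\}\in\bigcup_jM_j$ are controlled. By Lemma \ref{lem:match}, only the holes remain, and only if $g$ is even. For a hole $\{s,t\}$ with $s<t$, write $S=\langle Xf_s,f_s\rangle+\langle Xf_t,f_t\rangle$. Then
\begin{align*}
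 2\langle Xf_s'',f_s''\rangle-S&=\langle Xf_t,f_s\rangle+\langle Xf_s,f_t\rangle,\\
 2\langle Xf_t'',f_t''\rangle-S&=i\langle Xf_t,f_s\rangle-i\langle Xf_s,f_t\rangle .
\end{align*}
The left-hand sides are controlled by Step 1, since $f_j''\in\mathcal C_j$. Thus the last entries of $X$ are controlled as well.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $d\ge2$ there exists a system $\cB$ of $d+1$ orthonormal bases of $\C^d$ with
\[
 \lambda(\cB)\ge c\qquad\text{and}\qquad\cE(\cB)\le1+Cd^{-2/5}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small}, it suffices to treat large $d$. For all large $x$, the interval $[x-x^{0.59},x]$ contains a prime $p\equiv1\pmod4$; this is a special case of \cite[Theorem 3]{BHP}. Taking $x=d-4$ and $g=d-p+1$, we obtain (\ref{eqn:pg}). Let $\cB$ be the system from Definition \ref{defn:system}.

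Given a traceless $Y$, choose $\mu$ such that $X=Y+\mu I$ satisfies $X_0\perp\mathbf 1$. Then $d\mu=\tr(X)=\sum_j\langle Xf_j,f_j\rangle$, so Proposition \ref{prop:stable} implies
\[
 d(d+1)|\mu|^2\le2g\sum_j|\langle Xf_j,f_j\rangle|^2\le C\,\frac gp\,\|V_\cB X\|^2\le\frac12\|V_\cB X\|^2 .
\]
By (\ref{eqn:trace}), it follows that $\|V_\cB X\|^2\le2\|V_\cB Y\|^2$. Using the proposition once more, we get $\|Y\|^2\le\|X\|^2\le C\|V_\cB Y\|^2$. This proves $\lambda(\cB)\ge c$.

For the error factor, we compare $\cB$ with the system $\cB'$ from Theorem \ref{thm:base}. Let $\mathcal K$ be the space of traceless operators $X$ on $\cH$ with
\[
 \langle XD_ku_y,D_ku_y\rangle=0\qquad(k\in\Z_p,\ y\in\{\pm1,\dots,\pm g\}).
\]
It has codimension at most $2gp$ in the traceless operators on $\cH$. All other vectors of $\cB'$ also occur in $\cB$. So after extending $X\in\mathcal K$ by zero, we have $\|V_\cB X\|\ge\|V_{\cB'}X\|$.

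For $1\le l\le n^2-1-2gp$, the span of the eigenvectors belonging to $\lambda'_1,\dots,\lambda'_{l+2gp}$ meets $\mathcal K$ in a space of dimension at least $l$. The min-max principle gives $\lambda_l\ge\lambda'_{l+2gp}$. The remaining $d^2-n^2+2gp\le4gd$ eigenvalues of $\cB$ are at least $c$. Therefore
\[
 \cE(\cB)\le\cE(\cB')+\frac{4gd}{c\,(d^2-1)}\le1+Cd^{-2/5}.
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $\cB$ be the system from Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] Every $X\in\C^{d\times d}$ satisfies $\|V_\cB X\|^2\ge c\,\|X\|^2$.
\item[(b)] In the setting of Proposition \ref{prop:basic}(b), the infimum of the mean squared error over all systems of $d+1$ orthonormal bases is
\[
 \big(1+O(d^{-2/5})\big)\,\frac{d-\tr(\rho^2)}N,
\]
uniformly in $\rho$ and $N$, and the error of $\cB$ is of this form.
\item[(c)] The geometric mean of the eigenvalues of $\cB$ is at least $1-Cd^{-2/5}$. For any system it is at most $1$.
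\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from (\ref{eqn:trace}) and $c\le1$, and part (b) from Proposition \ref{prop:basic}. For (c), the geometric mean lies between the harmonic mean $1/\cE(\cB)$ and the arithmetic mean $1$.
\end{proof}

\begin{remark}
Wootters and Fields \cite{WF} measure the quality of $d+1$ bases by a volume, which in our notation is $\prod_l\lambda_l^{1/2}$. Part (c) says that this volume, normalized per dimension, is asymptotically maximal as well. For large $d$, once $p$ and the matchings are fixed, the construction is explicit except for the shifts $\kappa_j$. A random choice of these works with probability tending to one, and can be verified by computing $g$ operator norms.
\end{remark}

\begin{remark}
Our results are asymptotic, and do not identify the optimal system in any particular dimension. Also, Theorem \ref{thm:main} does not assert that $\lambda(\cB)\to1$. The largest eigenvalue of the system in Definition \ref{defn:system} is of order $d$, as one sees by testing with $f_1f_1^*-f_2f_2^*$. We do not know whether the two-sided estimate of Theorem \ref{thm:base} can be achieved in all dimensions.
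\end{remark}

\end{document}
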